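\documentclass[12pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ux}{\mathbf{x}}
\newcommand{\uy}{\mathbf{y}}
\newcommand{\hw}{\widehat{w}}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\ow}{\overline{w}}
\newcommand{\ol}{\overline{\lambda}}

\begin{document}

\title[Transference in large degree]
{On transference for the successive powers of a real number in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove transference inequalities for the powers of a transcendental
real number $\xi$ which keep their strength as the degree $n$ grows.
The ordinary and uniform exponents of polynomial approximation satisfy
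$\sqrt{w_n}\le\sqrt{n+1}+\sqrt{2(w_n-\hw_n)}$. So their difference has
order at least $n$ whenever $w_n/n$ stays away from $1$. We also bound
$\limsup n\lambda_n$ in terms of Mahler's type of $\xi$. The bound is
sharp for type $1$ and asymptotically sharp for large type. We deduce
results on approximation to $\xi$ by algebraic integers.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a transcendental real number. Denote by $\tau_n$ the
supremum of all $\tau$ such that
\[
 |\xi-\alpha|\le H(\alpha)^{-\tau}
\]
for infinitely many algebraic integers $\alpha$ of degree at most $n$,
where $H(\alpha)$ is the naive height. Define $w_n^*+1$ in the same way
with algebraic numbers of degree at most $n$. Davenport and Schmidt
\cite{DS} proved that $\tau_n\ge\lfloor(n+1)/2\rfloor$ and
$\tau_3\ge(3+\sqrt5)/2$. Roy showed that the latter bound is optimal
\cite{Ra} and that $\tau_4\ge3.355$ \cite{Rb}. For large $n$, Po\"els
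and Roy \cite{PR} obtained $\tau_{n+1}\ge n/2+0.153\sqrt n+4/3$.
Wirsing's conjecture \cite{Wi} is that $w_n^*\ge n$, and Po\"els
\cite{Pa} proved that $w_n^*\ge n/(2-\log2)$.

These questions are governed by four exponents. For a polynomial $P$ or
a point $\ux=(x_0,\dots,x_n)$, let $\|\cdot\|$ be the largest absolute
value of a coefficient or coordinate, and put
$L(\ux)=\max_{i}|x_0\xi^i-x_i|$. Then $w_n$ is the supremum of all $w$
for which
\[
 \|P\|\le X\et|P(\xi)|\le X^{-w}
\]
have a non-zero solution $P\in\bZ[T]$ of degree at most $n$ for
arbitrarily large $X$. Likewise, $\lambda_n$ is the supremum of all
$\lambda$ for which
\[
 \|\ux\|\le X\et L(\ux)\le X^{-\lambda}
\]
have a non-zero solution $\ux\in\bZ^{n+1}$ for arbitrarily large $X$.
The uniform exponents $\hw_n$ and $\hl_n$ are defined by asking for a
solution for every large $X$.

Our original aim was to replace the factor $1/2$ in the lower bound for
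$\tau_n$ by a larger constant, valid for all $\xi$. We have not achieved
this, nor do we find the optimal bound for any $n\ge4$. What we prove
concerns the relations between the four exponents. The relations valid
for arbitrary points of $\bR^n$ become very weak as $n$ grows. We show
that, for the powers of one number, there are relations which do not.

\begin{theorem}\label{thm:uniform}
Let $m,k\ge1$ be integers and let $n=m+k$. If $w_m<\infty$, then
\begin{align}
 w_m\hl_n&\le 1+(w_m-\hw_m)\hl_k,\label{eq:first}\\
 \hw_m\hl_n&\le 1+w_m\Big(\frac{\lambda_n}{\hl_n}-1\Big)\hl_k.
 \label{eq:second}
\end{align}
\end{theorem}

For comparison, Marnat and Moshchevitin \cite{MM} proved that
\begin{equation}\label{eq:MM}
 w_n\ge G\hw_n,\quad\text{where $G\ge1$ and }\
 1+G+\dots+G^{n-1}=\hw_n\quad(n\ge2).
\end{equation}
This was conjectured by Schmidt and Summerer, and it is optimal for
general points of $\bR^n$. Since $\hw_n\le2n-1$ by \cite{DS}, the lower
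bound which it gives for $w_n-\hw_n$ is always smaller than $4$. The
inequality $\hw_n\le n+(n-1)\hw_n/w_n$, proved by Bugeaud and
Schleischitz \cite{BuS} when $w_n>w_{n-1}$, is trivial for
$w_n\le2n-1$. The results of \cite{Pb} concern values of $\hw_n$ close
to $2n$. By contrast, the next statement separates $w_n$ from $\hw_n$
by an amount of order $n$ as soon as $w_n\ge cn$ for a fixed $c>1$.

\begin{corollary}\label{cor:gap}
For each $n\ge1$, we have
\[
 \sqrt{w_n}\le\sqrt{n+1}+\sqrt{2(w_n-\hw_n)}.
\]
Moreover, when $n$ exceeds an absolute constant, equality in
\eqref{eq:MM} implies that $\hw_n\le n+15$.
\end{corollary}

Theorem \ref{thm:uniform} also gives exponents of algebraic
approximation close to $n$ when an ordinary exponent is close to the
uniform one. The tolerance $\epsilon$ below is independent of the degree.

\begin{corollary}\label{cor:ratio}
Let $\epsilon>0$.
\begin{itemize}
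\item[(a)] If $w_m\le(1+\epsilon)\hw_m$ and
$n=m+\lceil m\sqrt{2\epsilon}\,\rceil$, then
$\tau_{n+1}\ge n/(1+\sqrt{2\epsilon})^2$.
\item[(b)] If $\lambda_n\le(1+\epsilon)\hl_n$, then
$w_n^*\ge(1-4\sqrt\epsilon)n-1$.
\end{itemize}
\end{corollary}

Our second result deals with the ordinary exponents. Put
\[
 \ow=\limsup_{n\to\infty}\frac{w_n}{n}
 \et
 \ol=\limsup_{n\to\infty}n\lambda_n.
\]
When $\ow$ is finite, $\xi$ is an $S$-number in the sense of Mahler,
and we call $\ow$ its type. The equivalence principle of Schleischitz
\cite{Sc} states that
\begin{equation}\label{eq:Sc}
 \frac{(\ow+1)^2}{4\ow}\le\ol\le\ow+2.
\end{equation}
The two bounds differ by a factor $3$ when $\ow=1$, and by a factor
tending to $4$ as $\ow\to\infty$. We close the gap at both ends.

\begin{theorem}\label{thm:ordinary}
If $\ow<\infty$, then $\ol\le\Phi(\ow)$, where
\[
 \Phi(w)=\begin{cases}
  (1+\sqrt{w-1})^2/w&\text{if }1\le w\le2,\\
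  (w+2)^2/(4w)&\text{if }w\ge2.
 \end{cases}
\]
In particular, $\ow=1$ if and only if $\ol=1$.
\end{theorem}

We do not know whether $\Phi(w)$ is optimal for any $w>1$.

\begin{corollary}\label{cor:integers}
Suppose that $\ow<\infty$, and let $0<c<1/\Phi(\ow)$. For each large
$n$, and for every $H$ which is large enough in terms of $n$, there is
an algebraic integer $\alpha$ of degree at most $n$ with
\[
 H(\alpha)\le H\et|\xi-\alpha|\le H^{-cn}.
\]
For an $S$-number of type $1$, any $c<1$ is admissible.
\end{corollary}

The proofs are elementary. For Theorem \ref{thm:uniform}, we let a
polynomial act on a point of $\bZ^{n+1}$. This operation occurs in
\cite[Lemma 2.1 and \S4]{Rb} and in \cite{PR}, and products of small
polynomials are used in a related way by Badziahin \cite{Ba}. Here the
polynomial and the point are matched so that the result is non-zero and
small, as in Nesterenko's linear independence criterion \cite{Ne}. The
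new step is to do this at every scale and to compare the outcome with
$\hl_k$.

The proof of Theorem \ref{thm:ordinary} combines two known estimates.
One was used by Badziahin and Bugeaud \cite{BB} in a metrical problem.
The other was obtained by Badziahin and Schleischitz \cite{BS} under a
hypothesis on $\hl_n$. Their results already imply the last assertion
of Corollary \ref{cor:integers} for arbitrarily large $H$, in place of
all large $H$.

\section{First considerations}

The number $\xi$ is fixed throughout. Implied constants may depend on
$\xi$, on the degrees, and on the auxiliary exponents chosen in each
proof. We shall use the known estimates
\begin{gather}
 n\le\hw_n\le2n-1,\qquad
 \frac1n\le\hl_n\le\frac1{\lceil n/2\rceil}\le\frac2n,\label{eq:known}\\
 \tau_{n+1}\ge1+1/\hl_n,\qquad
 w_n^*\ge\max\{1/\hl_n,\ w_n-n+1\},\label{eq:approx}
\end{gather}
which hold for each $n\ge1$ (see \cite{DS,La,Wi} and
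\cite[Chapter 3]{Bu}).

Since $\xi$ is transcendental, for any real $w>w_m$ and any non-zero
$P\in\bZ[T]$ of degree at most $m$, we have
\begin{equation}\label{eq:measure}
 |P(\xi)|\gg\|P\|^{-w}.
\end{equation}
A non-zero point $\ux\in\bZ^{n+1}$ with $L(\ux)<1$ has $x_0\neq0$ and
$\|\ux\|\asymp|x_0|$. Moreover, $|x_0|$ tends to infinity as $L(\ux)$
tends to $0$.

\begin{lemma}\label{lemma:action}
Let $n=m+k$ with $m,k\ge1$. Suppose that
$P=\sum_{i=0}^mp_iT^i\in\bZ[T]$ and $\ux\in\bZ^{n+1}$ satisfy
\[
 |x_0P(\xi)|\ge1\et(m+1)\|P\|L(\ux)<1.
\]
Then the point $\uy\in\bZ^{k+1}$ with coordinates
$y_j=\sum_{i=0}^mp_ix_{i+j}$ $(0\le j\le k)$ is non-zero, and
\[
 \|\uy\|\ll|x_0P(\xi)|\et L(\uy)\ll\|P\|L(\ux).
\]
\end{lemma}

\begin{proof}
For each $j$, we have
\[
 |y_j-x_0P(\xi)\xi^j|
 =\Big|\sum_{i=0}^mp_i(x_{i+j}-x_0\xi^{i+j})\Big|
 \le(m+1)\|P\|L(\ux)<1.
\]
The case $j=0$ shows that $y_0\ne0$. Both estimates follow from the
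triangle inequality.
\end{proof}

\begin{lemma}\label{lemma:sequences}
Let $m,n\ge1$.
\begin{itemize}
\item[(a)] Let $u,w\in\bR$ with $0<u<\hw_m$ and $w>w_m$. There are
non-zero polynomials $P_1,P_2,\ldots\in\bZ[T]$ of degree at most $m$
such that $h_i=\log\|P_i\|$ and $v_i=-\log|P_i(\xi)|$ increase to
infinity and satisfy
\[
 uh_{i+1}\le v_i\le wh_i\quad(i\ge1).
\]
\item[(b)] Let $\lambda,\rho\in\bR$ with $0<\lambda<\hl_n$ and
$\rho>\lambda_n/\hl_n$. There are points
$\ux_1,\ux_2,\ldots\in\bZ^{n+1}$, with non-zero first coordinates
$x_{i,0}$, such that $r_i=\log|x_{i,0}|$ tends to infinity and
\[
 r_{i+1}\le\rho r_i\et L(\ux_i)\le e^{-\lambda r_i}\quad(i\ge1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Take a sequence of minimal polynomials and a sequence of minimal
points, as in \cite[\S3]{Pb} and \cite[\S5]{PR}. They satisfy the
standard formulas
\begin{align*}
 w_m&=\limsup\frac{v_i}{h_i},
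 &\hw_m&=\liminf\frac{v_i}{h_{i+1}},\\
 \lambda_n&=\limsup\frac{-\log L(\ux_i)}{r_i},
 &\hl_n&=\liminf\frac{-\log L(\ux_i)}{r_{i+1}}.
\end{align*}
It remains to discard finitely many terms from each sequence.
\end{proof}

The last lemma is the argument of \cite[\S2]{DS}, carried out at each
height.

\begin{lemma}\label{lemma:DS}
Let $\lambda>\lambda_n$ be real. For every large $H$, there is an
algebraic integer $\alpha$ of degree at most $n+1$ with
$H(\alpha)\ll H$ and $|\xi-\alpha|\ll H^{-1-1/\lambda}$.
\end{lemma}

\begin{proof}
For large $H$, no non-zero point of $\bZ^{n+1}$ satisfies
$|x_0|\le H^{1/\lambda}$ and $L(\ux)\le H^{-1}$. By Mahler's duality
theorem, there are linearly independent polynomials
$Q_0,\dots,Q_n\in\bZ[T]$ of degree at most $n$ with $\|Q_i\|\ll H$ and
$|Q_i(\xi)|\ll H^{-1/\lambda}$. For a constant $C>0$, write
\[
 (T-\xi)^{n+1}+CH(T-\xi)=T^{n+1}+\sum_{i=0}^n\theta_iQ_i
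\]
with $\theta_i\in\bR$, and put
$Q=T^{n+1}+\sum\lfloor\theta_i\rfloor Q_i$. If $C$ is large enough,
independently of $H$, then
\[
 \|Q\|\ll H,\quad|Q(\xi)|\ll H^{-1/\lambda}\et|Q'(\xi)|\ge H.
\]
The root $\alpha$ of $Q$ which is closest to $\xi$ satisfies
$|\xi-\alpha|\le(n+1)|Q(\xi)/Q'(\xi)|$. It is an algebraic integer, and
$H(\alpha)\ll\|Q\|$ by Gelfond's lemma.
\end{proof}

\section{A family of points in $\bZ^{k+1}$}

In this section, we prove Theorem \ref{thm:uniform}. We keep its
notation and fix real numbers $u,w,\lambda$ with
\[
 0<u<\hw_m,\quad w>w_m\et0<\lambda<\hl_n.
\]

\begin{proposition}\label{prop:first}
Suppose that $\lambda w>1$. For every large real $s$, there is a
non-zero point $\uy\in\bZ^{k+1}$ with
\[
 \|\uy\|\ll e^{(w-u)s}\et L(\uy)\ll e^{-(\lambda w-1)s}.
\]
\end{proposition}

\begin{proof}
Choose a non-zero $\ux\in\bZ^{n+1}$ with $\|\ux\|\le e^{ws}$ and
$L(\ux)\le e^{-\lambda ws}$. Then $r=\log|x_0|$ is at most $ws$, and it
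tends to infinity with $s$. Let $(P_i)$ be as in Lemma
\ref{lemma:sequences}(a). For large $s$, there is a largest index $i$
such that
\[
 h_i\le s\et v_i\le r.
\]
We claim that $r-v_i\le(w-u)s$. If $h_{i+1}>s$, then
$v_i\ge uh_{i+1}>us$, and the claim follows from $r\le ws$. If
$h_{i+1}\le s$, then $v_{i+1}>r$ by the choice of $i$, and so
\[
 r-v_i<v_{i+1}-v_i\le(w-u)h_{i+1}\le(w-u)s.
\]
This proves the claim. We thus have
\[
 1\le|x_0P_i(\xi)|\le e^{(w-u)s}
 \et
 \|P_i\|L(\ux)\le e^{-(\lambda w-1)s}.
\]
For large $s$, Lemma \ref{lemma:action} applies to $P_i$ and $\ux$ and
provides the required point.
\end{proof}

\begin{proposition}\label{prop:second}
Suppose that $\lambda u>1$, and let $\rho>\lambda_n/\hl_n$ be real. For
every large real $s$, there is a non-zero point $\uy\in\bZ^{k+1}$ with
\[
 \|\uy\|\ll e^{(\rho-1)ws}\et L(\uy)\ll e^{-(\lambda u-1)s}.
\]
\end{proposition}

\begin{proof}
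Choose a non-zero $P\in\bZ[T]$ of degree at most $m$ with
$\|P\|\le e^s$ such that $v=-\log|P(\xi)|$ is at least $us$. By
\eqref{eq:measure}, used with an exponent between $w_m$ and $w$, we
also have $v\le ws$ for large $s$.

Let $(\ux_i)$ be as in Lemma \ref{lemma:sequences}(b), and let $i$ be
the smallest index with $r_i\ge v$. For large $s$, we have $i\ge2$, and
so $r_i\le\rho r_{i-1}\le\rho v$. Therefore
\[
 1\le|x_{i,0}P(\xi)|\le e^{(\rho-1)ws}
 \et
 \|P\|L(\ux_i)\le e^{s-\lambda v}\le e^{-(\lambda u-1)s}.
\]
We conclude by applying Lemma \ref{lemma:action} to $P$ and $\ux_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
The points given by the two propositions exist for every large $s$.
So the definition of $\hl_k$ yields
\[
 \lambda w-1\le(w-u)\hl_k
 \et
 \lambda u-1\le(\rho-1)w\hl_k.
\]
Each inequality is also true, trivially, when its left side is not
positive. We obtain \eqref{eq:first} and \eqref{eq:second} by letting
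$u$, $w$, $\lambda$ and $\rho$ tend to $\hw_m$, $w_m$, $\hl_n$ and
$\lambda_n/\hl_n$. If $\lambda_n=\infty$, there is nothing to prove for
\eqref{eq:second}.
\end{proof}

\section{A family of polynomials}

The height $H(S)$ of a subspace $S$ of $\bR^N$ defined over $\bQ$ is
the covolume of $S\cap\bZ^N$ in $S$. It satisfies $H(S)=H(S^\perp)$.
For a non-zero point $\ux\in\bZ^{n+1}$ and $0\le j\le n$, let
$U^j(\ux)$ be the subspace of $\bR^{n-j+1}$ spanned by the points
\[
 (x_i,x_{i+1},\dots,x_{i+n-j})\quad(0\le i\le j).
\]
We need two facts from \cite[Lemma 2.1 and Proposition 3.3]{PR}, which
go back to \cite{DS}. First, if $U^{d-1}(\ux)$ has dimension $d$, then
\begin{equation}\label{eq:height}
 H(U^{d-1}(\ux))\ll\|\ux\|L(\ux)^{d-1}.
\end{equation}
Second, suppose that $2k\le n$ and that $d=\dim U^k(\ux)$ is at most
$k$. Then $U^{d-1}(\ux)$ and $U^{n-d}(\ux)$ both have dimension $d$, and
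\begin{equation}\label{eq:recurrence}
 H(U^{d-1}(\ux))\asymp H(U^{n-d}(\ux))^{n-2d+2}.
\end{equation}

In the next statement, the case $d=k+1$ corresponds to the estimate of
\cite{BS}, and the case $d\le k$ to that of \cite{BB}.

\begin{proposition}\label{prop:poly}
Let $k,n$ be integers with $0\le k<n/2$ and $w_{n-k}<\infty$, and let
$0<\lambda<\lambda_n$. There is an integer $d$ with $1\le d\le k+1$
such that
\begin{equation}\label{eq:poly}
 (n-2d+2)(1+\lambda)\le(w_\ell+1)\big(1-(d-1)\lambda\big),
\end{equation}
where $\ell=d$ if $d\le k$, and $\ell=n-k$ if $d=k+1$.
\end{proposition}

\begin{proof}
There are points $\ux\in\bZ^{n+1}$ of arbitrarily large norm $X$ with
$L(\ux)\le X^{-\lambda}$. We may assume that $d=\dim U^k(\ux)$ is the
same for all of them.

If $d=k+1$, the subspace $U^k(\ux)^\perp$ of $\bR^{\ell+1}$ has
dimension $n-2d+2\ge1$. We let $(p_0,\dots,p_\ell)$ be a shortest
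non-zero integer point in it. If $d\le k$, then $U^{n-d}(\ux)$ is a
hyperplane of $\bR^{\ell+1}$. We let $(p_0,\dots,p_\ell)$ be a
primitive integer point orthogonal to it.

Put $P=\sum p_iT^i$. Using Minkowski's theorem in the first case,
\eqref{eq:recurrence} in the second, and then \eqref{eq:height}, we find
\[
 \|P\|^{n-2d+2}\ll H(U^{d-1}(\ux))\ll X^{1-(d-1)\lambda}.
\]
In both cases $\sum p_ix_i=0$, and so $|x_0P(\xi)|\ll\|P\|L(\ux)$. By
\eqref{eq:measure}, this gives $X^{1+\lambda}\ll\|P\|^{w+1}$ for any
$w>w_\ell$. We compare the two estimates, let $X$ tend to infinity, and
then let $w$ tend to $w_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ordinary}]
Fix real numbers $w>\ow$ and $0<\Lambda<\ol$. Since $\Phi$ is
continuous, it suffices to show that $\Lambda\le\Phi(w)$. The sequence
$(w_\ell)$ is non-decreasing, so all its terms are finite. Hence there
is a constant $C$ with $w_\ell+1\le w\ell+C$ for each $\ell\ge1$.

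Fix $t$ with $0<t\le1/2$. For infinitely many $n$, Proposition
\ref{prop:poly} applies with $\lambda=\Lambda/n$ and
$k=\lceil tn\rceil-1$. The last factor in \eqref{eq:poly} is
necessarily positive, so we may replace $w_\ell+1$ by $w\ell+C$ there.
We divide by $n$ and pass to the limit along a suitable subsequence.
There are two cases.

\medskip
(a) If $d=k+1$ infinitely often, we get $1-2t\le w(1-t)(1-t\Lambda)$.
This means that
\[
 \Lambda\le f(t):=\frac1t-\frac{1-2t}{wt(1-t)}
 =\frac1w\Big(\frac{w-1}t+\frac1{1-t}\Big).
\]

(b) Otherwise, we may assume that $d\le k$ and that $d/n$ tends to a
limit $\delta\in[0,t]$. Then
$1-2\delta\le w\delta(1-\delta\Lambda)$. This forces $\delta>0$ and
\[
 \Lambda\le g(1/\delta),\quad\text{where }g(z)=z(w+2-z)/w.
\]

If $w\ge2$, we take $t=1/2$. Then $f(t)=2\le\Phi(w)$, while the maximum
of $g$ is $\Phi(w)$.

If $w<2$, we take $t=\sqrt{w-1}/(1+\sqrt{w-1})$. This lies in $(0,1/2)$
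because $w>1$, and it gives $f(t)=\Phi(w)$. As $g$ is decreasing on
$[2,\infty)$, in case (b) we get
\[
 g(1/\delta)\le g(1/t)=\frac1t-\frac{1-2t}{wt^2}\le f(t).
\]

So $\Lambda\le\Phi(w)$ in all cases. The last assertion of the theorem
follows from $\Phi(1)=1$ and the lower bound in \eqref{eq:Sc}.
\end{proof}

\section{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
We may assume that $\Delta=w_n-\hw_n$ is finite. Apply \eqref{eq:first}
with $(m,n)$ replaced by $(n,n+k)$. Since $\hl_{n+k}\ge1/(n+k)$, we get
\begin{equation}\label{eq:gap}
 w_n\le(n+k)(1+\Delta\hl_k)\quad(k\ge1).
\end{equation}
For $k=\lfloor\sqrt{2n\Delta}\rfloor+1$, the bound $\hl_k\le2/k$ yields
\[
 w_n\le n+1+2\sqrt{2n\Delta}+2\Delta
 \le\big(\sqrt{n+1}+\sqrt{2\Delta}\big)^2.
\]

Now suppose that equality holds in \eqref{eq:MM}, and put $t=\hw_n-n$.
Bernoulli's inequality gives $t\ge\binom n2(G-1)$, and so
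\[
 \Delta=(G-1)\hw_n\le\frac{2t\hw_n}{n(n-1)}<4
\]
by \eqref{eq:known}. The first part then shows that
$\hw_n=n+O(\sqrt n)$, with an absolute implied constant. Taking $k=7$
in \eqref{eq:gap} and using $\hl_7\le1/4$, we obtain
\[
 t\le7+\frac{(n+7)\Delta}4\le7+\Big(\frac12+O(n^{-1/2})\Big)t.
\]
Thus $t\le15$ when $n$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
(a) Put $k=n-m$. The exponent $w_m$ is finite, and
$w_m-\hw_m\le\epsilon w_m$. So \eqref{eq:first} and \eqref{eq:known}
give
\[
 \hl_n\le\frac1m+\frac{2\epsilon}k\le\frac{1+\sqrt{2\epsilon}}m.
\]
Since $n-1\le(1+\sqrt{2\epsilon})m$, the conclusion follows from
\eqref{eq:approx}.

(b) We may assume that $(1-4\sqrt\epsilon)n>1$. By \eqref{eq:approx},
we may also assume that $w_n<2n$. Put $k=\lceil2n\sqrt\epsilon\,\rceil$
and $m=n-k$. Then $m\ge(1-2\sqrt\epsilon)n-1>0$ and $w_m\le w_n<2n$.
So \eqref{eq:second} gives
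\[
 m\hl_n\le1+\frac{4n\epsilon}k\le1+2\sqrt\epsilon,
\]
and therefore
$w_n^*\ge m/(1+2\sqrt\epsilon)\ge(1-4\sqrt\epsilon)n-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integers}]
By Theorem \ref{thm:ordinary}, we have $\lambda_{n-1}<1/(cn)$ for each
large $n$. Apply Lemma \ref{lemma:DS} in degree $n-1$ with
$\lambda=1/(cn)$, and with $H$ replaced by a small constant multiple of
$H$. This gives an algebraic integer $\alpha$ of degree at most $n$
with $H(\alpha)\le H$ and $|\xi-\alpha|\ll H^{-1-cn}$. For large $H$,
it satisfies $|\xi-\alpha|\le H^{-cn}$.
\end{proof}

\end{document}
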